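\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[left=3cm,right=3cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sZ}{{\mathcal Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\divf}{{\rm div}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\red}{{\rm red}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\sing}{{\rm sing}}
\newcommand{\et}{{\text{\'et}}}
\newcommand{\wt}{\widetilde}
\newcommand{\inj}{\hookrightarrow}

\begin{document}
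\title{A local proof of rigidity for relative 0-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
Consider a regular scheme which is projective and flat over an excellent
Henselian discrete valuation ring. Binda and Krishna proved that, modulo an
integer invertible on the base, its Chow group of 1-cycles is a quotient of the
Levine-Weibel Chow group of the reduced special fiber. We give a short proof of
this theorem from one lemma about divisors on a singular relative curve.
The proof uses no Bertini theorem and works for every residue field.
\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
Let $\sX$ be a regular, projective and flat scheme over an excellent Henselian
discrete valuation ring $A$. Write $k$ for the residue field of $A$ and $X$ for
the reduced special fiber. Fix an integer $m$ invertible in $k$, put
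$\Lambda=\Z/m\Z$, and set $M_\Lambda=M\otimes_\Z\Lambda$ for an abelian group
$M$. The rigidity problem for relative 0-cycles asks for a description of
$\CH_1(\sX)_\Lambda$ in terms of $X$ alone.

When $X$ has simple normal crossings and $k$ is finite or separably closed,
Saito and Sato \cite{SS} gave such a description by \'etale cohomology.
Bloch \cite[Appendix~A]{EW} found a simpler argument in the separably closed
case. Kerz, Esnault and Wittenberg \cite{KEW} extended his method to perfect
residue fields, using the motivic cohomology of $X$. Binda and Krishna
\cite{BK} then removed all assumptions on the singularities of $X$ by working
with the Levine-Weibel Chow group $\CH^{LW}_0(X)$ of \cite{LW}. The purpose of
this note is to give a simpler proof of their main result
\cite[Theorem~1.1]{BK}.

Let $X_\reg$ be the regular locus of $X$ and $X_\sing$ its complement. Denote
by $\sZ^g_1(\sX)$ the free abelian group on the integral curves $Z\subset\sX$
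which are flat over $A$ and disjoint from $X_\sing$. Sending $Z$ to
$[Z\cap X]$ defines a map $\wt\rho$ to the group $\sZ_0(X_\reg)$ of 0-cycles on
$X_\reg$.

\begin{thm}\label{thm:Main}
There is a surjective homomorphism $\gamma$ for which the diagram
\begin{equation}\label{eqn:Main}
\begin{tikzcd}
\sZ^g_1(\sX)_\Lambda \arrow[r,"\wt\rho"] \arrow[d,twoheadrightarrow,"\alpha"'] &
\sZ_0(X_\reg)_\Lambda \arrow[d,twoheadrightarrow] \\
\CH_1(\sX)_\Lambda & \CH^{LW}_0(X)_\Lambda \arrow[l,"\gamma"]
\end{tikzcd}
\end{equation}
commutes, where the vertical arrows send a cycle to its class.
\end{thm}

The field $k$ is assumed perfect in \cite{BK}; we do not need this. As in
\cite{BK}, we also show that $\gamma$ factors through the modified Chow group
$\CH^{BK}_0(X)_\Lambda$ of \cite{BK-0}. The theorem has the following formal
consequence, which is \cite[Corollary~4.5]{BK}.

\begin{cor}\label{cor:Main}
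If $\wt\rho$ induces a homomorphism
$\rho\colon\CH_1(\sX)_\Lambda\to\CH^{LW}_0(X)_\Lambda$, then $\rho$ and
$\gamma$ are mutually inverse isomorphisms.
\end{cor}

The existence of $\rho$ is a separate question, to which we add nothing. In
\cite[Theorem~1.3]{BK} it is deduced in certain cases from Bloch-Quillen
formulas; see also \cite{KR} for recent work in relative dimension two.

Let us explain where the simplification comes from. The source of rigidity in
\cite{KEW} and \cite{BK} is that, on a relative curve over $A$, a line bundle
which is trivial on the reduced special fiber is an $m$-th power. Those papers
apply this only to \emph{regular} relative curves. To produce enough of them,
they enlarge the residue field, use Bertini theorems over $A$ and induct on the
dimension. A further general position argument is needed to lift Cartier curves
from $X$ to $\sX$.

Our observation is that the statement about line bundles holds on relative
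curves with arbitrary singularities and that, as $A$ is Henselian, it can be
applied at one closed point at a time (Lemma~\ref{lem:Key}). We may therefore
define a relative curve by local equations and ignore the behavior of its
closure elsewhere. The Bertini theorems are then replaced by a division in a
discrete valuation ring, and Cartier curves can be lifted by an arbitrary
choice of equations.

Several ideas are taken from the earlier proofs. The passage to the
normalization of a curve, embedded in a projective space over $\sX$, is Bloch's
\cite[Appendix~A]{EW}. Lifting a curve by its equations, and extending a
function on it by $1$ on the residual components, comes from \cite[\S~5]{KEW}.
The reduction from $\CH^{BK}_0$ to $\CH^{LW}_0$ is that of \cite{BK}. The
surjectivity of $\alpha$ is a case of the moving lemma of Gabber, Liu and
Lorenzini \cite[Theorem~2.3]{GLL}. It is quoted in \cite{BK}; we include a
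short proof along the lines of \cite{GLL}. Thus the only input beyond
commutative algebra and the basic properties of cycles
\cite[Chapters~1, 2 and \S~20.1]{Fulton} is the proper base change theorem.

We prove the lemma on divisors in \S~\ref{sec:Div} and use it in
\S~\ref{sec:Lift} to lift 0-cycles canonically. The proof of
Theorem~\ref{thm:Main} is completed in \S~\ref{sec:Proof}.

\section{Divisors on relative curves}\label{sec:Div}
This section fixes the terminology and proves the lemma on which the rest of
the argument depends.

\subsection{Setting}\label{sec:Setting}
We keep the notation of the introduction. Treating the connected components
separately, we assume that $\sX$ is integral, of relative dimension $d$ over
$A$. As $\sX$ is regular, $X$ is a Cartier divisor, and $\sigma$ will always
denote a local equation for it. Every closed point of $\sX$ lies on $X$, and
an irreducible closed subset of codimension $c$ has dimension $d+1-c$. Any
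finite subset of $\sX$ lies in an affine open, so it has a semi-local ring.

A \emph{horizontal curve} (resp.\ \emph{horizontal surface}) is an integral
closed subscheme of $\sX$ of dimension one (resp.\ two) which is not contained
in $X$. A horizontal curve $Z$ is finite and flat over $A$. Since $A$ is
Henselian, \emph{$Z$ has exactly one closed point} $x$. We call $Z$
\emph{good} if $x\in X_\reg$. The good curves form a basis of $\sZ^g_1(\sX)$,
and $\wt\rho(Z)=\ell(\sO_{Z,x}/\sigma)[x]$, where $\ell$ denotes length.

\subsection{The local part of a principal divisor}
Let $Y$ be a horizontal surface, with arbitrary singularities, and put
$Y_0=(Y\cap X)_\red$. The Kummer sequence gives the injection in
\begin{equation}\label{eqn:Kummer}
\Pic(Y)_\Lambda\inj H^2_{\et}(Y,\mu_m)\xrightarrow{\cong}H^2_{\et}(Y_0,\mu_m).
\end{equation}
The isomorphism is proper base change: a proper scheme over a Henselian local
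ring has the same \'etale cohomology with torsion coefficients as its (reduced)
special fiber \cite[Chapter~VI, Corollary~2.7]{Milne}. Hence a line bundle on
$Y$ which is trivial on $Y_0$ lies in $m\Pic(Y)$.

Let $x\in Y$ be a closed point. We say that $g\in k(Y)^\times$ is
\emph{admissible at $x$} if it is a unit at the generic point of each component
of $Y_0$ through $x$. It then restricts to a rational function $\bar g$ on
$Y_0$ near $x$. We let $\divf_x(g)$ be the part of the cycle $\divf(g)$ formed
by the curves through $x$. All of these curves are horizontal.

\begin{lem}\label{lem:Key}
Let $g$ be admissible at $x$.
\begin{enumerate}
\item If $\bar g\in\sO_{Y_0,x}^\times$, then $\divf_x(g)=0$ in
$\CH_1(\sX)_\Lambda$.
\item If $x\in X_\reg$, then
$\wt\rho(\divf_x(g))=\sum_E e_E\,\ord_x(\bar g|_E)[x]$. Here $E$ runs through
the components of $Y_0$ through $x$, and $e_E$ is the multiplicity of $E$ in
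$Y\cap X$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $B\subset Y$ be the closed set where $g$ is not a unit. Write
$B=B_x\cup B'$, where $B_x$ is the union of the irreducible components through
$x$ and $B'$ is the union of the others. By admissibility, each component of
$B_x$ is a horizontal curve or the point $x$. So $B_x$ has no closed point
other than $x$, and therefore $B_x\cap B'=\emptyset$.

The functions $g$ on $Y\setminus B'$ and $1$ on $Y\setminus B_x$ now define a
Cartier divisor $D$ on $Y$, whose associated cycle is $\divf_x(g)$. Since
$B_x\cap Y_0\subset\{x\}$, the hypothesis shows that $\bar g$ is a unit on all
of $Y_0\setminus B'$. Thus $\sO_Y(D)$ is trivial on $Y_0$, and it lies in
$m\Pic(Y)$ by \eqref{eqn:Kummer}. We conclude by applying
$\Pic(Y)\to\CH_1(Y)\to\CH_1(\sX)$.

(2) Put $R=\sO_{Y,x}$. Prime avoidance, applied to the ideal of denominators of
$g$, shows that $g$ is a quotient of two elements of $R$ which are admissible
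at $x$. As both sides are additive, we may assume that $g\in R$. The assertion
then reads
\[
\sum_{{\rm ht}(\fp)=1}\ell(R_\fp/g)\,\ell(R/(\fp,\sigma))
=\sum_{{\rm ht}(\fp)=1}\ell(R_\fp/\sigma)\,\ell(R/(\fp,g)),
\]
with $\fp\ni g$ on the left and $\fp\ni\sigma$ on the right. This is the usual
symmetry of the intersection number of two divisors meeting properly: both
sides equal the Euler characteristic of the Koszul complex of $(\sigma,g)$ over
$R$ (see \cite[Lemmas~A.2.7 and A.2.8]{Fulton}).
\end{proof}

\section{Canonical lifts of 0-cycles}\label{sec:Lift}
After recalling the Chow groups of $X$, we show that the class of a good curve
in $\CH_1(\sX)_\Lambda$ depends only on its image under $\wt\rho$.

\subsection{The Chow groups of the special fiber}\label{sec:Chow}
We use the definitions of \cite[\S~3.1]{BK}. Consider triples $(C,\nu,f)$,
where
\begin{enumerate}
\item $C$ is a reduced $k$-scheme of pure dimension one and $\nu\colon C\to X$
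is finite;
\item the set $\nu^{-1}(X_\sing)$ is finite, and $\nu$ is a local complete
intersection morphism at each of its points;
\item $f$ is an invertible rational function on $C$ which is a unit at each
point of $\nu^{-1}(X_\sing)\cup C_\sing$.
\end{enumerate}
The group $\CH^{BK}_0(X)$ is the quotient of $\sZ_0(X_\reg)$ by the cycles
$\nu_*\divf(f)$. When $\nu$ is a closed immersion, $C$ is called a
\emph{Cartier curve}. Using only Cartier curves, one obtains $\CH^{LW}_0(X)$,
which therefore surjects onto $\CH^{BK}_0(X)$.

\subsection{Transversal curves and projective spaces}\label{sec:Trans}
A good curve $Z$ with closed point $x$ is \emph{transversal} if
$\wt\rho(Z)=[x]$. For any closed point $x\in X_\reg$, we can complete $\sigma$
to a regular system of parameters $\sigma,t_1,\dots,t_d$ of $\sO_{\sX,x}$. The
prime ideal $(t_1,\dots,t_d)$ then defines a transversal curve through $x$.
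Every transversal curve through $x$ is of this form, and in particular is
regular. Indeed, its ideal $\fp$ satisfies $(\fp,\sigma)=\fm_x$, so we can
choose the $t_i$ in $\fp$, and then $(t_1,\dots,t_d)=\fp$ as both are primes of
height $d$.

We shall also use the projection $q\colon\sP=\P^M_\sX\to\sX$. The scheme $\sP$
satisfies the same hypotheses as $\sX$. Its reduced special fiber is
$q^{-1}(X)=\P^M_X$, with singular locus $q^{-1}(X_\sing)$. So $q_*$ maps
$\sZ^g_1(\sP)$ to $\sZ^g_1(\sX)$, and the projection formula for the divisor
$X$ gives
\begin{equation}\label{eqn:Proj}
\wt\rho\circ q_*=q_*\circ\wt\rho.
\end{equation}
If $Z\subset\sX$ is a horizontal curve, its normalization $Z^N$ is finite over
$Z$, because $A$ is excellent. For large $M$, we can thus embed $Z^N$ in $\sP$
over $\sX$. It becomes a regular horizontal curve with $q_*[Z^N]=[Z]$.

\subsection{Independence of the lift}
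The next statement is \cite[Proposition~4.1]{BK}, which extends
\cite[Proposition~4.1]{KEW}.

\begin{prop}\label{prop:Lift}
Let $Z$ be a good curve with $\wt\rho(Z)=n[x]$, and let $Z'$ be a transversal
curve through $x$. Then $[Z]=n[Z']$ in $\CH_1(\sX)_\Lambda$.
\end{prop}
\begin{proof}
We may assume that $Z\neq Z'$. Suppose first that $Z$ is regular, so that
$\sO_{Z,x}$ is a discrete valuation ring. Let $(t_1,\dots,t_d)$ be the ideal of
$Z'$ in $\sO_{\sX,x}$, numbered so that $t_1$ has the least valuation in
$\sO_{Z,x}$. Then $t_1$ divides every $t_i$ in this quotient of $\sO_{\sX,x}$.
After subtracting multiples of $t_1$ from $t_2,\dots,t_d$, we may assume that
these elements vanish on $Z$.

The prime ideal $(t_2,\dots,t_d)$ now defines a horizontal surface $Y$
containing both $Z$ and $Z'$. The ring $\sO_{Y,x}$ is regular with parameters
$\sigma,t_1$. In particular it is factorial, so $Z$ has a local equation
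$a\in\sO_{Y,x}$. In the discrete valuation ring $\sO_{Y_0,x}=\sO_{Y,x}/\sigma$,
the element $t_1$ is a uniformizer and $a$ has valuation
$\ell(\sO_{Y,x}/(\sigma,a))=n$. Hence Lemma~\ref{lem:Key}(1) applies to
$g=a/t_1^n$, and gives $[Z]-n[Z']=\divf_x(g)=0$ in $\CH_1(\sX)_\Lambda$.

For general $Z$, we follow Bloch and embed $Z^N$ in $\sP$ as in
\S~\ref{sec:Trans}. Write $\wt\rho(Z^N)=e[y]$. The subscheme
$\P^M_{Z'}\subset\sP$ is regular, and its scheme-theoretic intersection with
$\P^M_X$ is the regular scheme $\P^M_{k(x)}$, which contains $y$. By
\S~\ref{sec:Trans} applied to $\P^M_{Z'}$, there is a transversal curve
$W\subset\sP$ through $y$ with $q(W)=Z'$. The cycle $[Z^N]-e[W]$ is killed by
$\wt\rho$, and it vanishes in $\CH_1(\sP)_\Lambda$ by the first case. Its
push-forward has the form $[Z]-n'[Z']$ and vanishes in $\CH_1(\sX)_\Lambda$.
By \eqref{eqn:Proj}, this push-forward is also killed by $\wt\rho$, so $n'=n$.
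\end{proof}

\begin{cor}\label{cor:Lift}
There is a unique homomorphism
$\wt\gamma\colon\sZ_0(X_\reg)_\Lambda\to\CH_1(\sX)_\Lambda$ with
$\wt\gamma\circ\wt\rho=\alpha$. The maps $\wt\gamma$ for $\sP$ and for $\sX$
commute with $q_*$.
\end{cor}
\begin{proof}
Send $[x]$ to the class of a transversal curve through $x$ and apply
Proposition~\ref{prop:Lift}. The remaining assertions hold because $\wt\rho$ is
surjective and both $\wt\rho$ and $\alpha$ commute with $q_*$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main}}\label{sec:Proof}
It remains to see that $\wt\gamma$ respects rational equivalence and that
$\alpha$ is surjective.

\subsection{Compatibility with rational equivalence}
The surfaces constructed in the next proof may meet $X_\sing$ in whole curves.
Lemma~\ref{lem:Key}(1) makes this harmless.

\begin{prop}\label{prop:Rel}
For every triple $(C,\nu,f)$ as in \S~\ref{sec:Chow}, we have
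$\wt\gamma(\nu_*\divf(f))=0$.
\end{prop}
\begin{proof}
As $C$ is projective over $k$, the map $\nu$ factors through a closed immersion
$C\inj\P^M_X$, which makes $C$ a Cartier curve on $\P^M_X$. By
Corollary~\ref{cor:Lift}, we may replace $\sX$ by $\sP$ and assume that $C$ is
a Cartier curve on $X$.

Let $T$ be the finite set consisting of $C\cap X_\sing$ and the generic points
of $C$. At each point of $T$, the ideal of $C$ in $X$ is generated by $d-1$
elements. This holds on $C\cap X_\sing$ by the Cartier condition, and at the
generic points because $X$ is regular there and $C$ is reduced. By the Chinese
remainder theorem and Nakayama's lemma, the same is true in the semi-local ring
$\sO_{X,T}$. Lifting generators in any way, we obtain an open neighborhood
$U\subset\sX$ of $T$ and functions $a_1,\dots,a_{d-1}$ on $U$ whose zero scheme
$V\subset U$ satisfies $V\cap X=C\cap U$.

If $\eta$ is a generic point of $C$, then $\sigma,a_1,\dots,a_{d-1}$ generate
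the maximal ideal of the $d$-dimensional regular local ring $\sO_{\sX,\eta}$.
So $\sO_{V,\eta}$ is a discrete valuation ring with uniformizer $\sigma$. Let
$Y_1,\dots,Y_r$ be the reduced closures in $\sX$ of the irreducible components
of $V$ which contain a generic point of $C$. It follows that the $Y_j$ are
horizontal surfaces, and that each component of $C$ lies on exactly one $Y_j$,
with multiplicity one in $Y_j\cap X$. The other components of $Y_j\cap X$,
which we call \emph{residual}, are disjoint from $U$, since
$Y_j\cap X\cap U\subset C$.

By the Chinese remainder theorem, we can choose $g_j\in k(Y_j)^\times$ which is
a unit at all generic points of $Y_j\cap X$, and which restricts to $f$ on the
components belonging to $C$ and to $1$ on the residual ones. Then $g_j$ is
admissible at every closed point of $Y_j$. As each horizontal curve has a
single closed point, we have $\divf(g_j)=\sum_x\divf_x(g_j)$.

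Let $x\in Y_j\cap X_\sing$ be a closed point. If $x\notin C$, then $\bar g_j=1$
near $x$. If $x\in C$, then $x\in U$, so no residual component passes through
$x$ and $\bar g_j$ is the restriction of $f\in\sO_{C,x}^\times$. In both cases
$\divf_x(g_j)=0$ in $\CH_1(\sX)_\Lambda$ by Lemma~\ref{lem:Key}(1). Therefore
the cycle
\[
\beta=\sum_{j=1}^r\ \sum_{x\in Y_j\cap X_\reg}\divf_x(g_j)\in\sZ^g_1(\sX)
\]
has the same class in $\CH_1(\sX)_\Lambda$ as $\sum_j\divf(g_j)$, namely zero.
On the other hand, $\wt\rho(\beta)=\divf(f)$ by Lemma~\ref{lem:Key}(2). We
conclude that $\wt\gamma(\divf(f))=\alpha(\beta)=0$.
\end{proof}

\subsection{Moving 1-cycles}
The following is the case of \cite[Theorem~2.3]{GLL} that we need. A reader who
accepts it, as is done in \cite{KEW} and \cite{BK}, can skip the proof.

\begin{prop}\label{prop:Move}
The classes of good curves generate $\CH_1(\sX)$.
\end{prop}
\begin{proof}
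This is clear for $d=0$, so let $d\ge1$. Let $Z\subset\sX$ be an integral curve
and let $z\in Z\cap X$ be a point, not necessarily closed, at which $Z$ is
regular. We claim that $[Z]$ is rationally equivalent to a combination of
horizontal curves which avoid $\{z\}\cup(X_\sing\setminus Z)$.

For $e=d+1,\dots,2$, we construct an integral closed subscheme
$Y\not\subset X$ of dimension $e$ which contains $Z$, is regular at $z$, and is
such that $F=(Y\cap X_\sing)\setminus Z$ has dimension at most $e-2$. We start
with $Y=\sX$. Given $Y$ with $e\ge3$, no generic point of $Y\cap X$ or of $F$
lies on $Z$. Moreover, the ideal of $Z$ in $\sO_{Y,z}$ is not contained in
$\fm_z^2$, since $\sO_{Z,z}$ is regular of smaller dimension. Choose an affine
open of $Y$ containing $z$ and these generic points. By prime avoidance, which
allows one non-prime ideal, it carries a function $t\notin\fm_z^2$ that
vanishes on $Z$ but at none of these generic points. The closure of the
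component of $V(t)$ through $z$ has the required properties for $e-1$.

When $e=2$, the set $F$ is finite. Let $\Sigma$ consist of $z$, the points of
$F$ and the generic points of $Y\cap X$. As $\sO_{Y,z}$ is factorial, the ideal
of $Z$ in the semi-local ring $\sO_{Y,\Sigma}$ is locally principal, hence
generated by one element $g$. No component of $[Z]-\divf(g)$ contains a point
of $\Sigma$, which proves the claim.

If $Z\subset X$, we take $z$ to be its generic point. This shows that
horizontal curves generate $\CH_1(\sX)$. If $Z$ is horizontal and regular, we
take $z$ to be its closed point, and the claim moves $Z$ into $\sZ^g_1(\sX)$.
For an arbitrary horizontal curve $Z$, we apply the last case to
$Z^N\subset\sP$ and push forward by $q$.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By Proposition~\ref{prop:Rel}, the map $\wt\gamma$ factors through
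$\CH^{BK}_0(X)_\Lambda$, and hence induces
$\gamma\colon\CH^{LW}_0(X)_\Lambda\to\CH_1(\sX)_\Lambda$. The diagram
\eqref{eqn:Main} commutes by Corollary~\ref{cor:Lift}. Since $\alpha$ is
surjective by Proposition~\ref{prop:Move}, so is $\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Main}]
If $Z$ is a transversal curve through $x\in X_\reg$, then
$\rho(\gamma[x])=\rho[Z]=[x]$. So $\rho\circ\gamma$ is the identity. As
$\gamma$ is surjective, the two maps are inverse to each other.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK-0} F. Binda, A. Krishna, \emph{Zero cycles with modulus and zero
cycles on singular varieties}, Compos. Math. \textbf{154} (2018), 120--187.

\bibitem{BK} F. Binda, A. Krishna, \emph{Rigidity for relative 0-cycles},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{22} (2021), 241--267.
Numbering as in arXiv:1802.00165.

\bibitem{EW} H. Esnault, O. Wittenberg, \emph{On the cycle class map for
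zero-cycles over local fields}, with an appendix by S. Bloch,
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 483--520.

\bibitem{Fulton} W. Fulton, \emph{Intersection theory}, 2nd ed.,
Springer-Verlag, Berlin, 1998.

\bibitem{GLL} O. Gabber, Q. Liu, D. Lorenzini, \emph{The index of an algebraic
variety}, Invent. Math. \textbf{192} (2013), 567--626.

\bibitem{KEW} M. Kerz, H. Esnault, O. Wittenberg, \emph{A restriction
isomorphism for cycles of relative dimension zero}, Camb. J. Math. \textbf{4}
(2016), 163--196.

\bibitem{KR} A. Krishna, J. Rathore, \emph{Unramified cohomology and
Brauer--Manin pairing}, arXiv:2609.09127 (2026).

\bibitem{LW} M. Levine, C. Weibel, \emph{Zero cycles and complete intersections
on singular varieties}, J. Reine Angew. Math. \textbf{359} (1985), 106--120.

\bibitem{Milne} J. S. Milne, \emph{\'Etale cohomology}, Princeton University
Press, Princeton, 1980.

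\bibitem{SS} S. Saito, K. Sato, \emph{A finiteness theorem for zero-cycles over
$p$-adic fields}, with an appendix by U. Jannsen, Ann. of Math. (2)
\textbf{172} (2010), 1593--1639.

\end{thebibliography}
\end{document}
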